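# Origin equivalence of two-way transducers is EXPSPACE-complete: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Muscholl, Penelle and Puppis stated that containment and equivalence of nondeterministic two-way word transducers under the origin semantics are PSPACE-complete. We show that this statement is false: both problems are EXPSPACE-complete. The proof is short and self-contained. The same algorithm recovers the PSPACE bound whenever at least one of the two transducers has bounded width. This covers all functional, finite-valued and bounded-visit transducers.

## 1. Introduction

### Previous results

Equivalence of nondeterministic transducers is undecidable, even for one-way machines [7]. In Bojańczyk's *origin semantics* [1], every output letter is tagged with the input position at which it was printed. Under this semantics, equivalence is decidable for one-way word transducers and for top-down tree transducers [5, 6].

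For nondeterministic two-way transducers, the main theorem of Bose, Muscholl, Penelle and Puppis [4, Theorem 1] states that containment and equivalence are PSPACE-complete. The result is quoted in this form in later work, such as [3]. I know of no other proof and no published correction.

### What is new

The aim of this work was a simpler proof of that theorem. **The theorem cannot be proved as stated, because its upper bound is false.** We prove the corrected theorem for the same class of transducers.

**Theorem 1.** *Containment and equivalence of nondeterministic two-way transducers under the origin semantics are EXPSPACE-complete. The upper bound allows a regular output language on each transition. The lower bound holds over fixed alphabets, even if every transition prints a nonempty word.*

By the space hierarchy theorem [12], PSPACE ≠ EXPSPACE. So Theorem 1 refutes the PSPACE bound unconditionally. Section 5 identifies the faulty step in [4].

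The PSPACE bound does hold under a hypothesis on just one of the two machines. Informally, a transducer has *bounded width* if, in all its outputs, the sequence of origins crosses each boundary between input cells a bounded number of times. This is essentially the bounded crossing property of [2]. The definition is in Section 4.1.

**Theorem 2.** *There is a polynomial-space algorithm that decides origin containment and origin equivalence whenever at least one of the two transducers has bounded width. The bound need not be given, and the other transducer is arbitrary. These restricted problems are PSPACE-hard.*

Both upper bounds come from one argument. We encode a tagged output as a walk on the input, apply the ordinary subset construction to these walks, and guess a counterexample from left to right. This replaces the separate treatment of "busy" transducers, the witness procedures and the successive transducer transformations of [4].

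### Credit for ideas

The idea of skipping silent detours is from [4]. We compute them with Shepherdson's tables [11]. The left-to-right search is a form of the crossing-sequence method [9]. The lower bound uses the idea of Meyer and Stockmeyer [8] that a small nondeterministic finite automaton (NFA) can detect an error in a long, rigidly structured word. Our rulers are the classical Zimin words.

Apart from the space hierarchy theorem, we use two standard results:

- Nondeterministic space $s\ge\log$ is contained in deterministic space $O(s^2)$ (Savitch [10]).
- Containment and equivalence of NFAs are PSPACE-hard [8].

## 2. Definitions

An input $u=u_1\cdots u_\ell\in\Sigma^*$ is written on cells $0,\dots,\ell+1$, with endmarkers $u_0={\vdash}$ and $u_{\ell+1}={\dashv}$.

A *transducer* $T$ has a finite state set $Q$, initial states $I$, final states $F$, and finitely many transitions. A transition reads the letter under the head, prints a word, changes state, and moves the head one cell left or right, never off the tape. The printed word is chosen from a regular language over the output alphabet $\Gamma$, given by an NFA attached to the transition. The size $|T|$ includes these NFAs.

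A run is *successful* if it starts in $I$ on cell $1$ and ends in $F$ on cell $\ell+1$. Its *tagged output* $\nu\in(\Gamma\times\mathbb N)^*$ lists the printed letters, each with the cell that was being read when it was printed. Let $[\![T]\!]$ be the set of all such pairs $(u,\nu)$.

*Containment* asks whether $[\![T_1]\!]\subseteq[\![T_2]\!]$, and *equivalence* asks whether the two sets are equal. A *counterexample* is a pair in $[\![T_1]\!]\setminus[\![T_2]\!]$.

**This is the model of [4].** There the head is drawn between cells, and each state is left-reading or right-reading. If we identify the head position with the cell about to be read, this just means that states record the direction of the last move. That can always be arranged by doubling the states. The model of [4] also allows acceptance in a left-reading state on cell $\ell$. We simulate this by one more move to the right, without output, into a fresh final state. Both translations preserve $[\![T]\!]$ and have linear size.

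## 3. The lower bound

The first transducer will check a Turing machine computation written on its input, by jumping back and forth over exponential distances. It cannot measure these distances. The second transducer will reproduce exactly those runs in which some jump is not certified to have the correct length.

### 3.1 Rulers

Call $z\in\{1,\dots,n\}^*$ a *ruler* if, for every $j\in\{1,\dots,n\}$, erasing all letters smaller than $j$ leaves a word in
$$j\,\big(\{j+1,\dots,n\}\,j\big)^*.$$
For example, $1213121$ is a ruler for $n=3$.

**Lemma 3.** *Rulers exist, and every ruler has length $2^n-1$. The words that are not rulers are accepted by an NFA with $3n$ states.*

*Proof.* To build a ruler, start with the one-letter word $n$. For $j=n-1,\dots,1$, insert $j$ at the beginning and after every existing letter.

If a ruler has $c_j$ letters that are at least $j$, then $c_j=2c_{j+1}+1$ and $c_{n+1}=0$. Hence $c_1=2^n-1$.

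Each of the $n$ conditions is checked by a complete deterministic automaton with three states. Take the union of their complements. ∎

### 3.2 Computations as words

Fix a deterministic one-tape Turing machine $M$ that decides an EXPSPACE-complete language in exponential space. Assume that it never moves left of its first cell and that its initial state is not accepting. Regard a halting configuration as its own successor.

Given an input $x$, choose $n$ polynomial in $|x|$ and put $m=2^n-1$, so that $m-2$ exceeds both $|x|$ and the space bound of $M$ on $x$. In particular $m\ge3$.

Write each configuration as $\#$ followed by $m-2$ tape symbols, with the state attached to the scanned symbol. This uses a fixed alphabet $\Sigma$. Let $w=w_1w_2\cdots$ be the concatenation of the successive configurations of $M$ on $x$. It has three properties.

- **(W1)** The prefix $w_1\cdots w_m$ is the only word of length $m$ in $K=\#\,\hat x\,\square^*\,\#$. Here $\square$ is the blank, and $\hat x$ is $x\square$ with the initial state attached to its first letter.
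- **(W2)** There is a fixed function $f:\Sigma^3\to\Sigma$ such that $w_{i+m}=f(w_i,w_{i+1},w_{i+2})$ for all $i\ge1$. Indeed, $w_{i+m}$ lies exactly one configuration after $w_{i+1}$.
- **(W3)** $M$ accepts $x$ if and only if $w$ contains an *accepting letter*, meaning one that carries an accepting state.

### 3.3 The two transducers

The output alphabet is $\{0,1,\dots,n\}$. The transducer $T_1$ moves in two ways.

- A *step* is a single move that prints $0$.
- A *leap* is a nonempty sequence of moves in one direction, of nondeterministically chosen length. Each move prints an arbitrary letter of $\{1,\dots,n\}$, and the last move also prints a final $0$.

A leap is *honest* if the word it prints before its final $0$ is a ruler. An honest leap therefore moves the head exactly $m$ cells. A run is *honest* if all its leaps are.

$T_1$ has no transitions on endmarkers, and works in rounds:

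1. Leap right by at least three cells, remembering the first three letters $a,b,c$ read. In the first round, also require that the letters read during this leap form a word of $K$.
2. Require that the letter now under the head is $f(a,b,c)$.
3. If that letter is accepting, step right until the endmarker is reached, and accept. Otherwise leap left, step right once, and begin the next round.

The test in item 2 is performed by the first transition of item 3. Since $T_1$ does not check honesty, it needs only $O(|x|+1)$ states.

**Lemma 4.** *$T_1$ has an honest successful run on some input if and only if $M$ accepts $x$.*

*Proof.* Consider an honest successful run on $u$. Every leap has length $m$, so round $i$ starts on cell $i$ and verifies that
$$u_{i+m}=f(u_i,u_{i+1},u_{i+2}).$$
By (W1), the first round also verifies that $u_1\cdots u_m=w_1\cdots w_m$. By (W2) and induction, $u_{i+m}=w_{i+m}$ for every round $i$. The last round finds an accepting letter, so $M$ accepts $x$ by (W3).

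Conversely, let $w_t$ be the first accepting letter of $w$. Then $t>m$. On input $w_1\cdots w_t$, the run that prints a ruler in every leap succeeds after $t-m$ rounds. ∎

A successful run is dishonest exactly when some nonempty maximal $0$-free factor of its output is not a ruler. By Lemma 3, an NFA $B$ with $O(n)$ states can guess such a factor and check it.

Let $T_2$ simulate $T_1$, with the same moves and outputs, while feeding the printed letters to $B$. It accepts when both $T_1$ and $B$ accept. Then
$$[\![T_2]\!]=\{(u,\nu)\in[\![T_1]\!] : B\text{ accepts }\nu\text{ with its tags erased}\}.$$
Therefore
$$[\![T_1]\!]=[\![T_2]\!]\iff[\![T_1]\!]\subseteq[\![T_2]\!]\iff T_1\text{ has no honest successful run}\iff M\text{ rejects }x.$$

Both transducers can be constructed in polynomial time, and EXPSPACE is closed under complement. So containment and equivalence are EXPSPACE-hard.

Every transition prints a nonempty word. To make the output alphabet binary, replace each printed letter $j$ by $\mathtt a^j\mathtt b$. This encoding is injective on tagged outputs, so it changes neither answer. The lower bound of Theorem 1 is proved.

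## 4. The upper bounds

We first split transitions into elementary actions. Replace each transition by a copy of its output NFA, run without moving the head, followed by a move without output. Add a fresh initial state so that runs start on cell $0$.

Every transition now has the form $(p,a,\alpha,q)$, where $a$ is the letter read and the *action* $\alpha$ is one of the following:

- a letter of $\Gamma$: print it and stay;
- an arrow $\triangleleft$ or $\triangleright$: move left or right;
- $\varepsilon$: stay.

This takes polynomial time and preserves $[\![T]\!]$. From now on, all transducers are in this form, and $T_1,T_2$ have $n_1,n_2$ states.

### 4.1 Tagged outputs as walks

Fix an input $u$ of length $\ell$. The *trace* of a tagged output $\nu=(\gamma_1,i_1)\cdots(\gamma_r,i_r)$ is the word over $\Gamma\cup\{\triangleleft,\triangleright\}$ that records the following walk. Start on cell $0$, go straight to $i_1$, print $\gamma_1$, go straight to $i_2$, print $\gamma_2$, and so on. Finally go straight to $\ell+1$.

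For example, if $\ell=3$, the trace of $(a,3)(b,1)(c,1)$ is
$${\triangleright}{\triangleright}{\triangleright}\,a\,{\triangleleft}{\triangleleft}\,b\,c\,{\triangleright}{\triangleright}{\triangleright}.$$

The trace determines $\nu$. The traces are exactly the words that describe a walk on the tape from $0$ to $\ell+1$ and have no two opposite arrows adjacent.

The *width* of $(u,\nu)$ is the largest number of times that its trace enters any one cell by a $\triangleright$. A transducer $T$ has *bounded width* if the widths of the pairs in $[\![T]\!]$ are bounded.

We now build an NFA for the traces of $T$ on $u$. Relations on $Q$ are composed from left to right, $SR$ is the image of a set $S$ under a relation $R$, and $^*$ is reflexive transitive closure. Put
$$D_i(\alpha)=\{(p,q):(p,u_i,\alpha,q)\text{ is a transition}\}.$$

A *silent loop at $i$* is a run, possibly empty, that starts and ends on cell $i$ and prints nothing. Let $E_i$ be the set of pairs of states joined by such a loop. Define $L_i$ and $R_i$ in the same way, using only loops confined to cells $\le i$ and cells $\ge i$, respectively. Cutting a loop at its visits to cell $i$ gives Shepherdson's equations:
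$$
\begin{aligned}
L_i&=\big(D_i(\varepsilon)\cup D_i(\triangleleft)\,L_{i-1}\,D_{i-1}(\triangleright)\big)^*,\\
R_i&=\big(D_i(\varepsilon)\cup D_i(\triangleright)\,R_{i+1}\,D_{i+1}(\triangleleft)\big)^*,\\
E_i&=(L_i\cup R_i)^*.
\end{aligned}\tag{1}
$$
Terms that mention cells outside the tape are omitted. These equations have a unique solution, since they determine the $L_i$ from left to right and the $R_i$ from right to left.

The NFA $A(T,u)$ has states $(i,q,y)$, where $i$ is a cell, $q\in Q$, and $y\in\{\triangleleft,\triangleright,\circ\}$. The component $y$ is the last symbol read if that symbol was an arrow, and $\circ$ otherwise.

- The initial states are $(0,q,\circ)$ with $q\in I$.
- The final states are $(\ell+1,q,y)$ with $\{q\}E_{\ell+1}\cap F\ne\emptyset$.
- For $\alpha\in\Gamma\cup\{\triangleleft,\triangleright\}$, there is a transition $(i,q,y)\xrightarrow{\alpha}(i',q',y')$ whenever $(q,q')\in E_iD_i(\alpha)$ and $y,\alpha$ are not opposite arrows. Here $i'$ is the cell reached from $i$ by the action $\alpha$, and $y'$ is determined by $\alpha$ as above.

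**Lemma 5.** *$A(T,u)$ accepts exactly the traces of those $\nu$ with $(u,\nu)\in[\![T]\!]$.*

*Proof.* The components $i$ and $y$ ensure that every accepted word is a trace. Expanding each use of $E_i$ into a silent loop gives a successful run of $T$ that prints the same letters on the same cells.

Conversely, cut a successful run at its printing transitions. Each remaining piece goes silently from some cell $i$ to some cell $j$. Suppose $i\le j$; the other case is symmetric. Mark the moves by which the piece first reaches $i+1,\dots,j$. The parts before, between and after the marked moves are silent loops.

So the marked moves and printing transitions of the whole run spell its trace, and everything else consists of silent loops. This is an accepting path of $A(T,u)$. ∎

### 4.2 The subset construction

All states that $A(T_1,u)$ and $A(T_2,u)$ can reach on a given word have the same components $i$ and $y$. So the product of $A(T_1,u)$ with the complemented subset automaton of $A(T_2,u)$ is the following graph $G_u$. In this definition, $E_i$ and $D_i$ refer to $T_2$.

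- The vertices are $(i,q,y,S)$, where $(i,q,y)$ is a state of $A(T_1,u)$ and $S\subseteq Q_2$.
- Each transition $(i,q,y)\xrightarrow{\alpha}(i',q',y')$ of $A(T_1,u)$ gives, for every $S$, an edge
$$(i,q,y,S)\xrightarrow{\alpha}\big(i',q',y',\,SE_iD_i(\alpha)\big).$$
- A vertex is a *source* if $(i,q,y)$ is initial and $S=I_2$.
- A vertex is a *target* if $(i,q,y)$ is final and $SE_{\ell+1}\cap F_2=\emptyset$.

By Lemma 5, **the labels of the source-to-target paths in $G_u$ are exactly the traces of the counterexamples with input $u$.**

**Lemma 6.** *Suppose that a counterexample exists.*

*(a) There is one of width at most $n_12^{n_2}$.*

*(b) If $T_1$ or $T_2$ has bounded width, there is one of width at most $n_1(n_2+2)$.*

*Proof.* (a) Take a source-to-target path that repeats no vertex. Every $\triangleright$ entering cell $i$ leads to a vertex $(i,q,\triangleright,S)$, and there are $n_12^{n_2}$ such vertices.

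(b) First, a transducer $T$ of bounded width with $n$ states has only pairs of width at most $n$. Otherwise, an accepting path of some $A(T,u)$ would visit a state $(i,q,\triangleright)$ twice. Repeating the cycle between these visits would give arbitrarily large widths.

This settles the case where $T_1$ has bounded width. So suppose that $T_2$ has bounded width, and take a counterexample $(u,\nu)$. If its width is at most $n_2$, we are done.

Otherwise, take an accepting path of $A(T_1,u)$ for its trace, and mark $n_2+1$ transitions that enter the same cell by $\triangleright$. Delete cycles within each of the $n_2+2$ pieces before, between and after the marked transitions, until no piece repeats a state.

The new accepting path visits each state at most $n_2+2$ times, so its trace has width at most $n_1(n_2+2)$. The marked transitions remain, so this width exceeds $n_2$. The corresponding pair therefore lies in $[\![T_1]\!]$ but not in $[\![T_2]\!]$. ∎

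### 4.3 Searching from left to right

**Lemma 7.** *Given $T_1$, $T_2$ and $k$, the existence of a counterexample of width at most $k$ can be decided in space polynomial in $k+|T_1|+|T_2|$.*

*Proof.* *Column $i$* of $G_u$ consists of the vertices with first component $i$. Edges labelled in $\Gamma$ stay within a column, and edges labelled by arrows join adjacent columns.

Consider a source $s$, a target $t$, and a set $X$ of arrow-labelled edges. The *entries* of a column are the edges of $X$ that end in it, together with $s$ for column $0$. Its *exits* are the edges of $X$ that start in it, together with $t$ for column $\ell+1$. Call $(s,t,X)$ a *certificate* if:

- **(C1)** Between any two adjacent columns, $X$ has at most $k$ edges in each direction.
- **(C2)** In each column, the entries can be matched bijectively with the exits so that each entry is joined to its exit by a path, possibly empty, inside that column.

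We claim that $G_u$ has a certificate if and only if there is a counterexample of width at most $k$ with input $u$.

Given such a counterexample, take its path in $G_u$ and delete cycles until no vertex repeats. This does not increase the width. Let $s,t$ be the endpoints of the path and $X$ its set of arrow-labelled edges. A walk from $0$ to $\ell+1$ crosses each boundary less often leftwards than rightwards, so (C1) holds. For (C2), match each entry with the next exit along the path.

Conversely, the matchings of a certificate together form a bijection $X\cup\{s\}\to X\cup\{t\}$. Iterate this bijection from $s$. It is injective and $s$ is not in its image, so the iteration never repeats and must reach $t$. Inserting the paths from (C2) gives a source-to-target path whose arrow-labelled edges are distinct members of $X$. By (C1), its width is at most $k$. This proves the claim.

The algorithm guesses $u$ and a certificate one column at a time. For column $i$ it guesses:

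- the letter $u_i$;
- the relations $L_i,R_i,E_i$ of both transducers;
- the at most $2k$ edges of $X$ between columns $i$ and $i+1$;
- the vertex $s$ or $t$, if this is the first or last column.

It keeps this information for only three consecutive columns, and never stores the index $i$. This suffices to check equations (1), the validity of the guessed edges, source and target, and conditions (C1) and (C2). A vertex without its index takes polynomially many bits, and each path in (C2) is guessed one vertex at a time.

The algorithm accepts after checking the column of $\dashv$. At that point all of equations (1) have been verified, so by uniqueness the guessed relations are the true ones. Hence the algorithm has an accepting computation exactly when some $G_u$ has a certificate. It uses space polynomial in $k+|T_1|+|T_2|$, and Savitch's theorem makes it deterministic. ∎

### 4.4 Proofs of the theorems

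*Proof of Theorem 1.* By Lemma 6(a), containment is decided by Lemma 7 with $k=n_12^{n_2}$. This takes exponential space. Equivalence amounts to two containments. Hardness was proved in Section 3. ∎

*Proof of Theorem 2.* By Lemma 6(b), we may instead take $k=n_1(n_2+2)$, which gives polynomial space. The hypothesis is symmetric in the two transducers, so equivalence is covered too. For hardness, regard NFAs as one-way transducers that print nothing. All their pairs have width $1$, and origin containment and equivalence are then ordinary containment and equivalence of NFAs. ∎

Two broad classes of transducers satisfy the hypothesis of Theorem 2.

- **Bounded-visit transducers.** Here every pair is produced by a run that visits each cell a bounded number of times. The proof of Lemma 5 obtains the trace by deleting loops from such a run, so the width is bounded. This class includes all one-way transducers.
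- **Transducers with finitely many outputs on each input.** If the width were unbounded, some accepting path would visit a state $(i,q,\triangleright)$ twice. The cycle between these visits contains both arrows. Since opposite arrows are never adjacent, it also contains a letter of $\Gamma$. Repeating the cycle would give arbitrarily long outputs on one input. This class includes all functional and finite-valued transducers.

## 5. Where the earlier proof fails

The error is in the proof of Lemma 3 in the arXiv version of [4]. That proof builds an automaton that reads the input from left to right. For each pair of states of $T_1$, it accounts for only one excursion into the prefix read so far, with one choice of outputs.

The stated justification is that two excursions with the same first and last states can be replaced by one another. Such a replacement does give another run of $T_1$. However, it need not preserve the fact that $T_2$ cannot produce the output.

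For a small example, let $T_1$ have states $p$ and $q$, with $p$ initial and final, and transitions
$$p\xrightarrow{\ a\,\mid\,c,\ \text{right}\ }p,\qquad p\xrightarrow{\ \dashv\,\mid\,c,\ \text{left}\ }q,\qquad q\xrightarrow{\ a\,\mid\,\{0,1\},\ \text{right}\ }p .$$
On input $a$, it prints $(c,1)$ followed by any sequence of blocks $(c,2)(b,1)$ with $b\in\{0,1\}$. Let $T_2$ behave in the same way, except that it remembers the first bit and requires all later bits to equal it.

Every counterexample contains two excursions from $q$ to $p$, one printing $0$ and the other printing $1$. If all these excursions are replaced by copies of a single one, the result is an output of $T_2$.

The pair of states of $T_1$ is therefore not enough information. Our graph $G_u$ also records the set $S$ of states that $T_2$ may be in, and Section 3 shows that an exponential cost is unavoidable.

The final corollary of the arXiv version of [4] asserts a PSPACE bound for containment modulo any fixed bounded MSO resynchronizer. That bound fails too, since the identity is such a resynchronizer. The decidability of origin containment and equivalence, first asserted in [4], remains true by Theorem 1.

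## References

1. M. Bojańczyk. Transducers with origin information. *ICALP 2014*. arXiv:1309.6124.
2. M. Bojańczyk, L. Daviaud, B. Guillon, V. Penelle. Which classes of origin graphs are generated by transducers? *ICALP 2017*, LIPIcs 80, 114:1–114:13.
3. S. Bose, S. N. Krishna, A. Muscholl, G. Puppis. One-way resynchronizability of word transducers. *FoSSaCS 2021*. arXiv:2101.08011.
4. S. Bose, A. Muscholl, V. Penelle, G. Puppis. Origin-equivalence of two-way word transducers is in PSPACE. *FSTTCS 2018*, LIPIcs 122, 22:1–22:18. arXiv:1807.08053.
5. E. Filiot, I. Jecker, C. Löding, S. Winter. On equivalence and uniformisation problems for finite transducers. *ICALP 2016*. arXiv:1602.08565.
6. E. Filiot, S. Maneth, P.-A. Reynier, J.-M. Talbot. Decision problems of tree transducers with origin. *Information and Computation* 261, 2018.
7. T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *Journal of the ACM* 15, 1968.
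8. A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *13th Symposium on Switching and Automata Theory*, 1972.
9. M. O. Rabin, D. Scott. Finite automata and their decision problems. *IBM Journal of Research and Development* 3, 1959.
10. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4, 1970.
11. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM Journal of Research and Development* 3, 1959.
12. R. E. Stearns, J. Hartmanis, P. M. Lewis II. Hierarchies of memory limited computations. *6th Symposium on Switching Circuit Theory and Logical Design*, 1965.
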